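\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb}
\usepackage{microtype}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ZM}{\mathbb Z_M}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Span}{\operatorname{span}}

\begin{document}

\title[The trigonometric system in dimension $N^{o(1)}$]{Approximation of the trigonometric system\\ in dimension $N^{o(1)}$: the threshold is $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\sloppy

\begin{abstract}
Let $E$ be a rearrangement-invariant quasi-normed space on the circle. We show that the system $\mathcal E_N=\{e_k\}_{|k|\le N}$ can be approximated in $E$ with error $o(1)$ by a subspace of dimension $N^{o(1)}$ if and only if $E$ is not continuously embedded in $L_1$. Thus dimension $N^{o(1)}$ suffices even in weak $L_1$, whereas $L_1$ requires dimension of order at least $\sqrt N$. In $L_p$, $p<1$, it is enough to take $\exp((\log N)^\beta)$ harmonics with $\beta=\beta(p)<1$, and the same holds for the characters of every abelian group of order $N$. For $1<p<2$ we find the exact order of the widths when single harmonics are replaced by long blocks of harmonics.
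\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

For a bounded subset $W$ of a normed or quasi-normed space $X$, the error of the best approximation by $n$-dimensional linear subspaces is measured by the Kolmogorov width
\[
d_n(W,X)=\inf_{\dim V\le n}\ \sup_{f\in W}\ \inf_{g\in V}\norm{f-g}_X .
\]

A finite system is called rigid when its width stays bounded away from zero until $n$ becomes comparable with the size of the system. We write $\T=\mathbb R/\Z$, $e(t)=e^{2\pi it}$, $e_k(t)=e(kt)$ and $\mathcal E_N=\{e_k\mid |k|\le N\}$. All spaces are complex, and every compact group carries its Haar probability measure.

Malykhin~\cite[\S~6]{1} asked whether $\mathcal E_N$ is rigid in $L_1(\T)$, and Sinai~\cite{2} showed that it is not. The natural next question is how far the dimension can be lowered. In particular, for which spaces $E$ do we have
\begin{equation}\label{eq:question}
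d_n(\mathcal E_N,E)=o(1)\quad\text{for some }n=N^{o(1)}\,?
\end{equation}

Every orthonormal system is rigid in $L_2$. In matrix rigidity, where the error is measured in the Hamming metric, nonrigidity was discovered by Alman and Williams~\cite{3} for the Walsh--Hadamard matrices and by Dvir and Liu~\cite{4} for the Fourier matrices. In $L_p$, $1\le p<2$, the Walsh system was approximated in dimension $N^{1-c}$ in~\cite{5}. For $\mathcal E_N$ the dimension obtained in~\cite{2} is $N\exp(-c\sqrt{\log N})$, and Malykhin~\cite{6} reached $N^{1-c}$. He also proved~\cite[Theorem~1.1]{6} a lower bound for all uniformly bounded orthonormal systems, which in our case reads
\begin{equation}\label{eq:malykhin}
d_n(\mathcal E_N,L_p(\T))\ge c_p\min\{1,\,N^{1/2}n^{-1/p}\},
\qquad 1\le p<2,\quad 1\le n\le N/2,
\end{equation}
and he left open whether the resulting threshold $N^{p/2}$ is optimal. Below $L_1$, subspaces of very low dimension were constructed in~\cite{1} for the metric of convergence in measure, which ignores the size of the error on a small set. In $L_p$, $p<1$, the same paper gives an approximation by $o(N)$ harmonics.

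We answer~\eqref{eq:question} for all rearrangement-invariant spaces. By such a space we mean a linear space $E$ of measurable functions on $\T$ that contains the constants and has a quasi-norm, $\norm{f+g}_E\le\kappa(\norm f_E+\norm g_E)$, with the following property: if $g\in E$ and $f^*\le g^*$, then $f\in E$ and $\norm f_E\le\norm g_E$. Here $f^*$ is the nonincreasing rearrangement of $|f|$. We write $E\hookrightarrow L_1$ if $\norm f_{L_1}\le C\norm f_E$ for all $f\in E$.

Theorem~\ref{thm:main} states that \eqref{eq:question} holds exactly when $E\not\hookrightarrow L_1$, and that the subspace may then be spanned by harmonics. This covers all $L_p$ with $p<1$. It also covers weak $L_1$, with the quasi-norm $\sup_{s>0}s\,|\{|f|>s\}|$. So there is no intermediate behaviour: the dimension needed is either $N^{o(1)}$ or at least $\sqrt N$, and on the scale of the spaces $L_p$ its exponent jumps at $p=1$. For $p<1$, Theorem~\ref{thm:quant} sharpens the dimension to $\exp(C(\log N)^\beta)$ with $\beta<1$ for any fixed error. It applies to the characters of every finite abelian group, for which approximation in very low dimension was asked for in~\cite[Question~7]{1}.

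For $1\le p<2$ we do not determine the optimal exponent for $\mathcal E_N$. We do solve the version of this problem with large multiplicity. If each of $q$ harmonics is replaced by the $L_2$-unit ball of a block of $h\ge q^q$ consecutive harmonics, then for $1<p<2$ the width has order $\min\{1,q^{1/2}(h/n)^{1/p}\}$ (Theorem~\ref{thm:blocks}). In this version, therefore, the bound~\eqref{eq:malykhin} and the exponent $p/2$ are exact.

The first two theorems rest on one idea. Splitting the digits of $k$ into $m$ groups writes $e_k$ as a product $z_1\cdots z_m$. If $E\not\hookrightarrow L_1$, there is a function $\varphi$ with mean $1$ and tiny norm, so $z_1\cdots z_m$ is close to $z_1\cdots z_m(1-\varphi)$. We arrange the spectrum of $\varphi$ so that each of its nonconstant terms cancels a fixed proportion of the factors $z_i$. The essential point is that this proportion does not depend on the accuracy. Each remaining term is a shorter product, and the step can be repeated.

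The use of functions with mean $1$ and small norm is classical for $p<1$ and goes back to Day~\cite{7}. The random choice in Lemma~\ref{lem:step} is a form of Wyner's soft covering~\cite{8}. The pattern by which samples are identified in Lemma~\ref{lem:upper} comes from coded caching~\cite{9}; it is a variant of the array in~\cite{10}. Lemma~\ref{lem:lower} follows the proof of~\eqref{eq:malykhin} in~\cite{6}, with a linearization added and the volumetric spanner replaced by a random choice of blocks.

\section{Main Results}

For a bounded random variable $f$ on any probability space put $\norm f_E=\norm{f^*}_E$. The quasi-triangle inequality remains true, because any pair of random variables can be realized on $\T$. In Lemmas~\ref{lem:space}--\ref{lem:circle} we assume that $E\not\hookrightarrow L_1$.

\begin{lemma}\label{lem:space}
{\rm(a)} For every integer $M\ge2$ and every $\eps>0$ there are $k\ge1$ and a function $\varphi\ge0$ on $\ZM^k$ with mean $1$ and $\norm\varphi_E\le\eps$.

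{\rm(b)} Let the random variables $f_j$ be uniformly bounded. If $f_j\to0$ in probability, then $\norm{f_j}_E\to0$. If $f_j\to f$ in distribution, then $\limsup\norm{f_j}_E\le\kappa\norm f_E$.
\end{lemma}

\begin{proof}
(a) By the assumption and truncation, there is a bounded $f$ with $\int f^*=2$ and $\norm f_E\le\eps$. Replace $f^*$ by its infimum on each of $M^k$ equal intervals. For large $k$ the resulting step function has integral at least $1$. Divide it by its integral and label the intervals by the elements of $\ZM^k$.

(b) The norm of an indicator $\mathbf 1_A$ tends to zero as $|A|\to0$. Otherwise these norms would be at least some $c>0$ for all sets of positive measure, and we would have $\norm f_E\ge c\norm f_{L_\infty}\ge c\norm f_{L_1}$. The first claim now follows from $|f_j|\le\eps+\norm{f_j}_{L_\infty}\mathbf 1_{\{|f_j|>\eps\}}$. If $f_j\to f$ in distribution, then $f_j^*\to f^*$ almost everywhere, and we apply the first claim to $f_j^*-f^*$.
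\end{proof}

Let $\Gamma$ be either the unit circle or the group $\Gamma_M$ of $M$th roots of unity. A polynomial on $\Gamma^m$ is a finite linear combination of the characters $z^\nu=z_1^{\nu_1}\cdots z_m^{\nu_m}$, $\nu\in\Z^m$. We say that it has \emph{order} at most $d$ if each character occurring in it depends on at most $d$ variables. A number $\delta>0$ is \emph{admissible} for $\Gamma$ if for every $\eps>0$ there are $m\ge1$ and a polynomial $P$ on $\Gamma^m$ of order at most $\delta m$ with
\begin{equation}\label{eq:admissible}
\norm{z_1\cdots z_m-P(z)}_E\le\eps .
\end{equation}
Here $m$ may be replaced by any multiple $mm'$: substitute for each variable a product of $m'$ new variables. This changes neither the distribution of the error nor $\max|P|$.

\begin{lemma}\label{lem:roots}
If $M$ is prime, then every $\delta>0$ is admissible for $\Gamma_M$.
\end{lemma}

\begin{proof}
We first show that $1-1/M$ is admissible. Take $k$ and $\varphi$ from Lemma~\ref{lem:space}(a). We use $m=M^k$ variables $z_a=e(x_a/M)$, indexed by $a\in\ZM^k$, where the $x_a\in\ZM$ are independent and uniform. The vector $s=\sum_ax_aa$ is uniformly distributed in $\ZM^k$, and the Fourier expansion of $\varphi$ gives
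\[
\varphi(s)=1+\sum_{c\in\ZM^k\setminus\{0\}}\widehat\varphi(c)\prod_az_a^{c\cdot a}.
\]
Put
\[
P(z)=(1-\varphi(s))\prod_az_a=-\sum_{c\ne0}\widehat\varphi(c)\prod_az_a^{1+c\cdot a}.
\]
For $c\ne0$ the equation $c\cdot a=-1$ has exactly $m/M$ solutions $a$, so $P$ has order at most $(1-1/M)m$. The modulus of the error is $\varphi(s)$, which gives~\eqref{eq:admissible}.

It now suffices to show that the product of two admissible numbers $\delta,\delta'$ is admissible. Let $P=\sum_\nu c_\nu z^\nu$ satisfy~\eqref{eq:admissible} with parameters $\delta,m,\eps$. Let $P'$ satisfy it with parameters $\delta',m',\eps'$, where $\eps'$ will be chosen after $P$. Take variables $z_{ij}$, $i\le m$, $j\le m'$, and put $Z_i=\prod_jz_{ij}$. The $Z_i$ are independent and uniform, so $P(Z)$ approximates $\prod_{i,j}z_{ij}$ with error at most $\eps$.

A nonconstant character of $P$ factors as
\[
Z^\nu=w_1\cdots w_{m'},\qquad w_j=\prod_iz_{ij}^{\nu_i}.
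\]
The $w_j$ are independent, and they are uniform on $\Gamma_M$ because $M$ is prime. Hence $\norm{Z^\nu-P'(w)}_E\le\eps'$. Each $w_j$ depends on at most $\delta m$ of the variables $z_{ij}$, so $P'(w)$ has order at most $\delta\delta'mm'$.

Make this replacement in every nonconstant term of $P(Z)$. The total error is at most $\kappa(\eps+C_P\eps')$, where $C_P$ depends only on $P$ and $\kappa$. For small $\eps'$ it is at most $2\kappa\eps$.
\end{proof}

\begin{lemma}\label{lem:circle}
Every $\delta>0$ is admissible for the unit circle.
\end{lemma}

\begin{proof}
Fix a prime $M\ge4e\pi/\delta$ and write $z_j=\omega_je^{i\theta_j}$ with $\omega_j\in\Gamma_M$ and $-\pi/M\le\theta_j<\pi/M$. The $\omega_j$ are independent and uniform. By Lemma~\ref{lem:roots} and the observation preceding it, there are arbitrarily large $m$ and polynomials $P$ on $\Gamma_M^m$ of order at most $\delta m/2$ such that
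\[
\norm{\omega_1\cdots\omega_m-P(\omega)}_E\le\eps,\qquad |P|\le A,
\]
with $A$ independent of $m$.

Let $\Theta=\sum_j\theta_j$, $d=\lceil\delta m/2\rceil$ and $T=\sum_{l<d}(i\Theta)^l/l!$. Then
\[
|e^{i\Theta}-T|\le\frac{|\Theta|^d}{d!}\le\Bigl(\frac{e\pi m}{Md}\Bigr)^d\le2^{-d}.
\]
The identity
\[
z_1\cdots z_m-P(\omega)T=\bigl(\omega_1\cdots\omega_m-P(\omega)\bigr)e^{i\Theta}+P(\omega)\bigl(e^{i\Theta}-T\bigr)
\]
shows that for large $m$ its left-hand side has norm at most $2\kappa\eps$.

The function $P(\omega)T$ is a finite sum of bounded functions, each depending on at most $\delta m$ of the variables $z_j$. Its multiple Fej\'er means are therefore polynomials of order at most $\delta m$. They are uniformly bounded and converge to it in measure, hence in $E$ by Lemma~\ref{lem:space}(b). One of them satisfies~\eqref{eq:admissible} with $3\kappa^2\eps$ in place of $\eps$.
\end{proof}

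We can now answer question~\eqref{eq:question}.

\begin{theorem}\label{thm:main}
Let $E$ be a rearrangement-invariant quasi-normed space on $\T$.

{\rm(a)} If $E\not\hookrightarrow L_1$, then there are sets $\Lambda_N\subset\Z$ with $|\Lambda_N|=N^{o(1)}$ such that
\[
\max_{|k|\le N}\ \inf_{g\in\Span\{e_\lambda\mid\lambda\in\Lambda_N\}}\norm{e_k-g}_E\to0,\qquad N\to\infty .
\]

{\rm(b)} If $E\hookrightarrow L_1$, then $d_n(\mathcal E_N,E)\ge c_E>0$ for all $N\ge4$ and $n\le\sqrt N$.
\end{theorem}

\begin{proof}
Part (b) is Malykhin's bound~\eqref{eq:malykhin} with $p=1$.

To prove (a), fix $\delta,\eps\in(0,1)$ and take $m$ and $P$ from Lemma~\ref{lem:circle}. They do not depend on $N$. Put $b=\lceil(2N+1)^{1/m}\rceil$. For $|k|\le N$ write $k+N=\sum_{j=1}^mk_jb^{j-1}$ with digits $0\le k_j<b$. For a positive integer $L$ set
\[
z_j(t)=e\bigl((k_jb^{j-1}+L^j)t\bigr),\qquad \lambda_0=-N-\sum_{j=1}^mL^j,
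\]
so that $e_k=e_{\lambda_0}z_1\cdots z_m$.

For fixed $\nu\in\Z^m\setminus\{0\}$ the frequency of $z(t)^\nu$ is nonzero once $L$ is large. Thus, as $L\to\infty$, the distribution of $z(t)$ tends to the Haar measure of the $m$-dimensional torus. By Lemma~\ref{lem:space}(b) we can choose one $L$ for which
\[
\norm{e_k-e_{\lambda_0}P(z)}_E\le2\kappa\eps\qquad\text{for all }|k|\le N .
\]
Each character of $P$ depends on at most $\delta m$ digits of $k$, so it produces at most $b^{\delta m}$ frequencies as $k$ varies. All the approximants together therefore use at most $C(\delta,\eps)N^\delta$ harmonics. This is at most $N^{2\delta}$ for large $N$. Letting $\delta$ and $\eps$ tend to zero slowly enough with $N$ proves (a).
\end{proof}

For $E=L_p$ a different choice of $\varphi$ works directly on the circle and gives good control of the number of terms. Put $\gamma=1/250$.

\begin{lemma}\label{lem:step}
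There is $p_0\in(0,1)$ with the following property. For $p_0\le p<1$ and every $m\ge1$ there is a polynomial $P=\sum_{\nu\in\{0,1,2\}^m}c_\nu z^\nu$ on the $m$-dimensional torus, of order at most $(1-\gamma)m$ and with $|c_\nu|\le1$, such that
\[
\int|z_1\cdots z_m-P(z)|^p\le3e^{-cm},\qquad c=c(p)>0 .
\]
\end{lemma}

\begin{proof}
Let $\rho(t)=1+\cos2\pi t$ and $I(p)=\int_\T\rho^p$. We have $I(1)=1$ and
\[
I'(1)=\int_\T\rho\log\rho=1-\log2>\log\tfrac43 .
\]
Hence there is $p_0\in(0,1)$ such that $I(p)\le(3/4)^{1-p}$ for $p_0\le p<1$.

Write $z_j=e(t_j)$. Take $S=\lceil1.3^m\rceil$ independent uniform points $\sigma_s\in\T^m$ and put
\[
\varphi(t)=\frac1S\sum_{s=1}^S\prod_{j=1}^m\rho(t_j-\sigma_{s,j}).
\]
Since $p<1$, for every choice of the points
\begin{equation}\label{eq:needle}
\int\varphi^p\le S^{1-p}I(p)^m\le2\cdot0.975^{(1-p)m}.
\end{equation}
The spectrum of $\varphi$ lies in $\{-1,0,1\}^m$, and $|\widehat\varphi(l)|\le\widehat\varphi(0)=1$. If $l\ne0$ has $|l|$ nonzero coordinates, then $\Ex|\widehat\varphi(l)|^2=4^{-|l|}/S$.

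Split $\varphi=1+\varphi_1+\varphi_2$, where $\varphi_1$ collects the frequencies with at least $\gamma m$ coordinates equal to $-1$. Attaching an extra weight $1/10$ to each coordinate equal to $-1$, we get
\[
\Ex\norm{\varphi_2}_{L_2}^2\le\frac{10^{\gamma m}}S\Bigl(1+\frac14+\frac1{40}\Bigr)^m\le0.99^m .
\]
Fix points for which $\norm{\varphi_2}_{L_2}^2\le0.99^m$ and let $P=-z_1\cdots z_m\varphi_1$. This polynomial has the required form and order. The modulus of the error is $|\varphi-\varphi_2|$, so the estimate follows from~\eqref{eq:needle} and $\int|\varphi_2|^p\le0.99^{pm/2}$.
\end{proof}

Fix $p\in[p_0,1)$. For an integer $n\ge0$ and a real $u\ge1$, let $D(n,u)$ be the least $D$ with the following property. For any characters $\chi_1,\ldots,\chi_n$ of any compact abelian group there is a set $\Lambda$ of at most $D$ characters such that each product $\chi^x=\prod_l\chi_l^{x_l}$, $x\in\{0,1\}^n$, satisfies
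\[
\int|\chi^x-g|^p\le e^{-u}\quad\text{for some }g\in\Span\Lambda .
\]
The $\chi_l$ may coincide or be trivial, so $D(n,u)$ is nondecreasing in $n$. Clearly $D(n,u)\le2^n$.

\begin{lemma}\label{lem:recursion}
There are $\beta\in(0,1)$ and $A$, depending only on $p$, such that $\log D(n,u)\le An^\beta u^{1-\beta}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:step} with $m=\lceil(u+2)/c\rceil$, so that $3e^{-cm}\le e^{-u}/2$. Choose $B=B(p)\ge2$ such that $u+\log(2\cdot3^m)\le Bu$ for all $u\ge1$, and put $\tau=1-\gamma/2$. We claim that
\begin{equation}\label{eq:recursion}
D(n,u)\le3^mD(\lfloor\tau n\rfloor,Bu)\qquad\text{if }n\ge2Bu/\gamma .
\end{equation}

In this range $m\le Bu\le\gamma n/2$. Partition $\{1,\ldots,n\}$ into sets $I_1,\ldots,I_m$ of size at most $n/m+1$. Given $x$, put
\[
z_j=\omega_j\prod_{l\in I_j}\chi_l^{x_l},
\]
where the $\omega_j$ are independent and uniform on the unit circle. At every point of the group the vector $z$ is then uniform on the torus. By Fubini's theorem there is a choice of $\omega$, depending on $x$, for which the integral of $|z_1\cdots z_m-P(z)|^p$ over the group is at most $e^{-u}/2$.

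The function $z_1\cdots z_m$ is a unimodular constant times $\chi^x$. Each character $z^\nu$ of $P$ is a unimodular constant times
\[
\prod_{j:\ \nu_j\ne0}\ \prod_{l\in I_j}\bigl(\chi_l^{\nu_j}\bigr)^{x_l}.
\]
This is a product of the same kind as $\chi^x$. It is formed from at most $(1-\gamma)(n+m)\le\tau n$ characters, and these characters depend on $\nu$ but not on $x$. For each of the at most $3^m$ values of $\nu$, take the set provided by the definition of $D(\lfloor\tau n\rfloor,Bu)$, and let $\Lambda$ be the union of these sets. Since $|c_\nu|\le1$ and $\int|\cdot|^p$ is subadditive, the total error is at most $e^{-u}/2+3^me^{-Bu}\le e^{-u}$. This proves~\eqref{eq:recursion}.

Choose $\beta\in(0,1)$ with $\vartheta=\tau^\beta B^{1-\beta}<1$, put $A=\max\{2B/\gamma,\,B/(1-\vartheta)\}$, and argue by induction on $n$. If $n<2Bu/\gamma$, then $\log D(n,u)\le n\le An^\beta u^{1-\beta}$. Otherwise $u\le n$, and~\eqref{eq:recursion} gives
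\[
\log D(n,u)\le Bu+A\vartheta n^\beta u^{1-\beta}\le(B+A\vartheta)n^\beta u^{1-\beta}\le An^\beta u^{1-\beta}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:quant}
For each $p\in(0,1)$ there are $\beta\in(0,1)$ and $C$ such that the following holds for all $N\ge2$ and $\eps\in(0,1)$. Let $\mathcal X$ be either $\mathcal E_N$ or the set of all characters of an abelian group of order $N$. Then there is a set $\Lambda$ of characters of the same group with
\[
|\Lambda|\le\exp\Bigl(C(\log N)^\beta\Bigl(\log\frac2\eps\Bigr)^{1-\beta}\Bigr)
\]
such that every element of $\mathcal X$ is within $L_p$-distance $\eps$ of $\Span\Lambda$.
\end{theorem}

\begin{proof}
The $L_p$-norms increase with $p$, so we may assume that $p\ge p_0$. After multiplication by $e_N$, the elements of $\mathcal E_N$ are subproducts of the $\lceil\log_2(2N+1)\rceil$ characters $e_1,e_2,e_4,\ldots$

The dual of a finite abelian group is a product of cyclic groups of orders $N_i\ge2$. Binary expansion in each factor represents its elements as subproducts of $\sum_i\lceil\log_2N_i\rceil\le2\log_2N$ characters.

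In both cases apply Lemma~\ref{lem:recursion} with $u=1+\log(1/\eps)$, noting that $e^{-u}\le\eps^p$.
\end{proof}

We turn to the other side of the threshold. For positive integers $q,h$, let $\mathcal B_{q,h}$ be the set of trigonometric polynomials $f$ with $\norm f_{L_2}\le1$ whose spectrum lies in one of the blocks $[ah,(a+1)h)$, $a=0,\ldots,q-1$. For $h=1$ its widths are those of $q$ consecutive harmonics. Put
\[
\Delta=\min\bigl\{1,\ q^{1/2}(h/n)^{1/p}\bigr\}.
\]
Below, $[k]=\{1,\ldots,k\}$, $|\cdot|$ is the Euclidean norm of a vector, and $C$ denotes absolute constants.

\begin{lemma}\label{lem:upper}
If $1\le p<2$, $h\ge q^q$ and $n\ge1$, then $d_n(\mathcal B_{q,h},L_p(\T))\le C\Delta$.
\end{lemma}

\begin{proof}
If $n<4h$, then $\Delta\ge1/4$ and the zero subspace will do. If $n\ge qh$, the width is zero. In the remaining case put $R=\lfloor n/(4h)\rfloor$ and $k=\lceil q/R\rceil$. Since $R^k\le q^q\le h$, there is a multiple $H$ of $R^k$ with $3h\le H\le4h$. Let $t_j=j/H$, $j\in[H]$.

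Let $\mathcal V$ be the de la Vall\'ee Poussin kernel with Fourier coefficients $1$ on $[-h,h]$ and $0$ outside $(-2h,2h)$. It satisfies $|\mathcal V(t)|\le Ch(1+h|t|)^{-2}$ for $|t|\le1/2$. For an array $v=(v_{a,j})$ define
\[
Jv(t)=\frac1H\sum_j\mathcal V(t-t_j)T_j(ht),\qquad T_j(t)=\sum_{a=0}^{q-1}v_{a,j}e(at).
\]
The sums $H^{-1}\sum_j|\mathcal V(t-t_j)|$ and $h^{-1}\sum_{l=1}^h|\mathcal V(t+l/h)|$ are at most $C$. H\"older's inequality and the $1/h$-periodicity of $T_j(ht)$ therefore give
\begin{equation}\label{eq:synthesis}
\norm{Jv}_{L_p}^p\le\frac CH\sum_j\norm{T_j}_{L_p}^p\le\frac CH\sum_j\Bigl(\sum_a|v_{a,j}|^2\Bigr)^{p/2}.
\end{equation}
Let $f=e_{ah}g\in\mathcal B_{q,h}$, where $g$ has spectrum in $[0,h)$. As $H\ge3h$, we have $\sum_j|g(t_j)|^2\le H$, and $f$ is the image under $J$ of the array with row $a$ equal to $(g(t_j))_j$ and all other rows zero.

Label the blocks $a$ by distinct pairs $(i,u)\in[k]\times[R]$. Label the nodes $j$ by the pairs $(y,s)\in[R]^k\times[H/R^k]$. Let $y^{i\to u}$ denote $y$ with its $i$th coordinate replaced by $u$. To a function $\xi$ on $[R]^k\times[R]\times[H/R^k]$ assign the array
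\[
v^\xi_{(i,u),(y,s)}=\xi(y^{i\to u},y_i,s).
\]
The functions $Jv^\xi$ form a subspace of dimension at most $RH\le n$.

Given $f$ as above, with $a=(i,u)$, set $\xi(y^{i\to u},y_i,s)=g(t_{(y,s)})$. This defines $\xi$ unambiguously on the triples whose first component has $i$th coordinate $u$. Set $\xi=0$ elsewhere. Then $\sum|\xi|^2\le H$, and row $a$ of $v^\xi$ is $(g(t_j))_j$. Thus $Jv^\xi-f$ is the image of the remaining rows.

The rows $(i,u')$ with $u'\ne u$ vanish. A row $(i',u')$ with $i'\ne i$ can be nonzero only at the nodes with $y_i=u$, and there are $H/R$ such nodes. For each fixed $i'$ the map $(u',y,s)\mapsto(y^{i'\to u'},y_{i'},s)$ is injective. Hence the squared moduli of all entries in the remaining rows sum to at most $(k-1)H\le qH/R$. By~\eqref{eq:synthesis} and H\"older's inequality,
\[
\norm{Jv^\xi-f}_{L_p}\le CR^{1/2-1/p}(q/R)^{1/2}=Cq^{1/2}R^{-1/p}.
\]
Since $R\ge n/(8h)$ and the width never exceeds $1$, the lemma follows.
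\end{proof}

\begin{lemma}\label{lem:lower}
If $1<p<2$ and $1\le n\le qh/128$, then $d_n(\mathcal B_{q,h},L_p(\T))\ge c_p\Delta$.
\end{lemma}

\begin{proof}
Suppose that a subspace $V$ of dimension at most $n$ approximates $\mathcal B_{q,h}$ with error less than $\delta$. Put $p'=p/(p-1)$, $\eta=\sqrt{p'}\,\delta$ and $r=n/h$. We must show that $\eta\ge c_p\Delta$, so we may assume that $\eta\le\Delta/4$.

We first make the approximation linear. Consider the row vectors $\Phi_a(t)=h^{-1/2}(e_{ah+j}(t))_{0\le j<h}$, which satisfy $|\Phi_a(t)|=1$. For each column $\zeta\in\{\pm1\}^h$ we have $\Phi_a\zeta\in\mathcal B_{q,h}$. Choose $g_{a,\zeta}\in V$ with $\norm{g_{a,\zeta}-\Phi_a\zeta}_{L_p}\le\delta$, and put
\[
F_a=\Ex_\zeta\, g_{a,\zeta}\zeta^{\mathsf T},\qquad \sigma_a=|F_a-\Phi_a| .
\]
The entries of $F_a$ lie in $V$, and $F_a-\Phi_a=\Ex_\zeta(g_{a,\zeta}-\Phi_a\zeta)\zeta^{\mathsf T}$. Test this row against a unit vector and apply the inequalities of H\"older and Khintchine. This gives $\sigma_a\le\sqrt{p'}\,(\Ex_\zeta|g_{a,\zeta}-\Phi_a\zeta|^p)^{1/p}$ pointwise, so $\norm{\sigma_a}_{L_p}\le\eta$.

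Next we obtain a pointwise bound. Let $k=\lceil4r\rceil$ and choose blocks $a_0,\ldots,a_k$ independently and uniformly. Let $\Pi=(\Pi_{il})$ be the orthogonal projection of $(\mathbb C^h)^{k+1}$ onto the kernel of the map $(v_i)\mapsto\sum_iF_{a_i}v_i\in V$. Since $\tr\Pi\ge(k+1)h-n$, symmetry gives $\Ex\tr\Pi_{00}\ge3h/4$.

Fix $a_1,\ldots,a_k$ so that this inequality still holds on average over $a_0=a$, and write $R_a=\Pi_{00}$. Then $0\le R_a\le I$ and $F_aR_a=-\sum_{i\ge1}F_{a_i}\Pi_{i0}$. As $\norm\Pi\le1$ and $p<2$,
\[
|F_aR_a|\le\Bigl(\sum_{i=1}^k|F_{a_i}|^2\Bigr)^{1/2}\le\sqrt k+\Bigl(\sum_{i=1}^k\sigma_{a_i}^p\Bigr)^{1/p}.
\]
The set $G=\{\sum_{i\ge1}\sigma_{a_i}^p\le4k\eta^p\}$ has measure at least $3/4$. Using $k\le5\max\{r,1\}\le5q$ and $\eta\le\Delta/4$, we get $|F_aR_a|\le8\sqrt q$ on $G$ for every $a$. Also $|F_aR_a|\le1+\sigma_a$. Considering the cases $\sigma_a\le1$ and $\sigma_a>1$ separately, we obtain
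\begin{equation}\label{eq:square}
\int_G|F_aR_a|^2\le4+(2\eta)^p(8\sqrt q)^{2-p}.
\end{equation}

Finally, consider $Y=q^{-1}\sum_a\int_GF_aR_a\Phi_a^*$. Since $\int_\T\Phi_aR_a\Phi_a^*=h^{-1}\tr R_a$, we have
\[
|Y|\ge\tfrac34-|\T\setminus G|-\eta\ge\tfrac14 .
\]
The entries of all the rows $\mathbf 1_GF_aR_a$ span a subspace of $L_2(\T)$ of dimension at most $n$. By Bessel's inequality, the squared norms of the projections of the harmonics onto this subspace sum to at most $n$. The Cauchy--Schwarz inequality now gives
\[
\frac1{16}\le|Y|^2\le\frac n{qh}\cdot\frac1q\sum_a\int_G|F_aR_a|^2 .
\]
Combining this with~\eqref{eq:square} and $q/r\ge128$, we find that $q/(32r)\le(2\eta)^p(8\sqrt q)^{2-p}$. Hence $\eta\ge c_pq^{1/2}r^{-1/p}\ge c_p\Delta$.
\end{proof}

Lemmas~\ref{lem:upper} and~\ref{lem:lower} together give the exact order.

\begin{theorem}\label{thm:blocks}
Let $1<p<2$, $h\ge q^q$ and $1\le n\le qh/128$. Then, with constants depending only on $p$,
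\[
d_n\bigl(\mathcal B_{q,h},L_p(\T)\bigr)\asymp\min\bigl\{1,\ q^{1/2}(h/n)^{1/p}\bigr\}.
\]
In particular, for a sufficiently small fixed error and large $q$, the least dimension of an approximating subspace has order $q^{p/2}h$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main}(a), and Theorem~\ref{thm:quant} for $\mathcal E_N$, also hold for the real system $\{\cos2\pi kt,\ \sin2\pi kt\}_{0\le k\le N}$, at the cost of doubling the dimension. Indeed, taking the real or imaginary part does not increase a rearrangement-invariant quasi-norm. Both parts of a polynomial with spectrum in $\Lambda$ are real combinations of the functions $\cos2\pi\lambda t$ and $\sin2\pi\lambda t$, $\lambda\in\Lambda$.
\end{remark}

\textbf{AI disclosure statement.} The results and the text of this note were produced by Claude, an AI system, starting from the paper~\cite{2}. The proofs have not been checked by a human referee.

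\begin{thebibliography}{10}

\bibitem{1} Yu.~Malykhin, \emph{Widths and rigidity}, Sb. Math. \textbf{215} (2024); arXiv:2205.03453.

\bibitem{2} A.~Sinai, \emph{Nonrigidity of the trigonometric system in $L_p$ for $1\le p<2$}, arXiv:2608.12170.

\bibitem{3} J.~Alman and R.~Williams, \emph{Probabilistic rank and matrix rigidity}, Proc. 49th ACM Symposium on Theory of Computing (2017), 641--652.

\bibitem{4} Z.~Dvir and A.~Liu, \emph{Fourier and circulant matrices are not rigid}, Theory Comput. \textbf{16} (2020); arXiv:1902.07334.

\bibitem{5} Yu.~Malykhin, \emph{Matrix and tensor rigidity and $L_p$-approximation}, J. Complexity \textbf{72} (2022); arXiv:2010.14801.

\bibitem{6} Yu.~Malykhin, \emph{Low-dimensional approximation of uniformly bounded orthonormal systems}, arXiv:2609.37790.

\bibitem{7} M.~M.~Day, \emph{The spaces $L^p$ with $0<p<1$}, Bull. Amer. Math. Soc. \textbf{46} (1940), 816--823.

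\bibitem{8} A.~D.~Wyner, \emph{The common information of two dependent random variables}, IEEE Trans. Inform. Theory \textbf{21} (1975), 163--179.

\bibitem{9} M.~A.~Maddah-Ali and U.~Niesen, \emph{Fundamental limits of caching}, IEEE Trans. Inform. Theory \textbf{60} (2014), 2856--2867.

\bibitem{10} Q.~Yan, M.~Cheng, X.~Tang and Q.~Chen, \emph{On the placement delivery array design for centralized coded caching scheme}, IEEE Trans. Inform. Theory \textbf{63} (2017); arXiv:1510.05064.

\end{thebibliography}

\end{document}
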